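# Self-embeddings of groups in percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which Cayley graphs admit a Lipschitz injection into the open sites of their own percolation? Grimmett and Holroyd showed that $\mathbb Z^d$ does not, observed that a regular tree does, and asked about other graphs. We prove a negative answer for all closed smooth aspherical manifolds, for many products and amalgams, and for hyperbolic groups whose boundaries have the combinatorial Loewner property. The last case uses a new obstruction: percolation strictly lowers conformal dimension. For quasi-isometric embeddings we obtain a complete classification among hyperbolic and CAT(0) groups. An infinite such group embeds in its own percolation if and only if it is virtually a non-abelian free group.

## 1. Introduction and results

### 1.1. Preliminaries

Percolation will take place on infinite connected graphs of bounded degree, whose vertices are called *sites*. We write $d$ for distance and $B(x,r)$ for a closed ball. Each site of a graph $G$ is *open* with probability $p$ and otherwise *closed*, independently of the others. Let $W_p(G)$ be the set of open sites, and $\mathbb P_p$ its law.

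Following [3], a map between the sites of two graphs is *regular* if it is Lipschitz and its fibres have bounded size. Lipschitz injections and quasi-isometric embeddings are regular. Write
$$H\prec G$$
if, for some $p<1$, there exists with positive probability a regular map $H\to G$ with image in $W_p(G)$. Thus $G\not\prec G$ implies that, for every $p<1$, there is a.s. no Lipschitz injection of $G$ into $W_p(G)$, whatever the Lipschitz constant.

The relation $\prec$ depends only on quasi-isometry classes. This is clear for the source. For the target, let $g:G\to G'$ be regular with fibres of size at most $m$. Then $g(W_p(G))$ is stochastically dominated by percolation on $G'$ with parameter $1-(1-p)^m<1$. We may therefore use $\prec$ for finitely generated groups, which we identify with their Cayley graphs.

Dirr, Dondl, Grimmett, Holroyd and Scheutzow [10] proved that $\mathbb Z^d\prec\mathbb Z^{d+1}$. Grimmett and Holroyd [11] proved that $\mathbb Z^d$ has no Lipschitz injection into $W_p(\mathbb Z^d)$. They noted that the 3-regular tree behaves in the opposite way, and asked which graphs embed in their own percolation [11, Question 5.2]. That question is our subject. A different question of [11], on embedding one random configuration in another, was answered in dimensions one and two in [1, 2].

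### 1.2. Main result

For a hyperbolic group $G$, let $\operatorname{Cdim}G$ be its *conformal dimension*. This is the infimum of those $Q$ for which the boundary $\partial G$, with a visual metric, is quasisymmetric to an Ahlfors $Q$-regular space.

For $Q>1$, call a hyperbolic group *$Q$-Loewner* if its boundary has the combinatorial $Q$-Loewner property of Bourdon and Kleiner [4], recalled in (3.1) below. Such a group has conformal dimension $Q$; see [4, 8].

**Theorem 1.** *Let $G$ be quasi-isometric to an infinite group of one of the following kinds.*

(a) *The fundamental group of a closed smooth aspherical manifold.*

(b) *A product $\Gamma_1\times\Gamma_2$, where $\Gamma_2$ is an infinite group as in* (a)*, and $\Gamma_1$ has a finite classifying complex whose dimension is the cohomological dimension of $\Gamma_1$.*

(c) *A non-free group built from trivial groups by finitely many amalgamations and HNN extensions over trivial or infinite cyclic subgroups. This includes every torsion-free hyperbolic group of conformal dimension $1$.*

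(d) *A hyperbolic group of conformal dimension $Q>1$ that is $Q$-Loewner, or has a $Q$-Loewner subgroup.*

*Then $G\not\prec G$.*

Part (a) covers all infinite virtually polycyclic groups and all graphs quasi-isometric to symmetric spaces of non-compact type. Part (b) covers the product of a regular tree with $\mathbb Z^d$, and part (c) the Baumslag–Solitar groups. Part (d) covers the right-angled Fuchsian buildings of [5] and the Coxeter groups shown to be Loewner in [4]. By [9, Theorem 1.1], it also covers hyperbolic groups assembled from Loewner groups by splittings over elementary subgroups.

### 1.3. Loss of dimension

Theorem 1 follows from two results in which the source and target may differ.

A *complex* is an infinite connected simplicial complex of bounded degree, with the path metric in which simplices are regular of side $1$. Percolation takes place on its vertices. It is *uniformly contractible* if for every $R$ there exists $R'$ such that each ball of radius $R$ contracts within the concentric ball of radius $R'$.

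Call an $n$-dimensional complex $X$ *layered* if it has subcomplexes
$$X^{(n-1)}=X_0\subset X_1\subset\dots\subset X_k=X$$
with the following property. Let $L_i$ be the graph whose vertices are the $n$-simplices of $X_i$ not in $X_{i-1}$. Two of them are adjacent if they share an $(n-1)$-face that lies in no other $n$-simplex of $X_i$. We require every component of every $L_i$ to be infinite. A triangulated non-compact manifold is layered with $k=1$.

**Theorem 2** (Dimension). *Let $X$ and $Y$ be uniformly contractible complexes of dimension $n\ge1$. If $X$ is layered and $H^n_c(Y;\mathbb Z)\neq0$, then $Y\not\prec X$.*

Thick buildings are not layered. For spaces of this kind, the dimension that is lost is analytic.

**Theorem 3** (Conformal dimension). *Let $H$ be a $Q$-Loewner group and let $G$ be any hyperbolic group. If $H\prec G$, then $\operatorname{Cdim}G>Q$.*

This is the principal contribution of the paper. The difficulty is that a Lipschitz injection may fold and distort without bound. In particular, the image of a geodesic may go around any closed ball that lies in its way.

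### 1.4. Quasi-isometry

When such distortion is forbidden, the Loewner hypothesis can be removed and higher rank can be included. A *CAT(0) group* is one that acts properly and cocompactly by isometries on a proper CAT(0) space. We give $W_p(G)$ the metric of $G$.

**Theorem 4** (Quasi-isometry). *Let $G$ be an infinite hyperbolic or CAT(0) group, and let $p\in(0,1)$.*

(a) *If $G$ has a non-abelian free subgroup of finite index, there is a.s. a bi-Lipschitz injection of $G$ into $W_p(G)$.*

(b) *Otherwise there is a.s. no quasi-isometric embedding of $G$ into $W_p(G)$.*

Part (a) is a variant of the observation about trees in [11]. Part (b) was known for $\mathbb Z^d$ [11], and is immediate for groups all of whose quasi-isometric self-embeddings are coarsely onto. That property fails for products of trees and for some one-ended hyperbolic groups [17]. For products of two trees, Li, Yu and Zheng [15] have recently proved stronger rigidity results for Bernoulli subsets.

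We do not prove the classification of Theorem 4 for Lipschitz injections, so the question of [11] is answered here only for the groups of Theorem 1 and Theorem 4(a).

Theorems 2 and 3 are proved in Sections 2 and 3, and Theorems 1 and 4 in Section 4. Section 5 lists open questions. Standard facts about hyperbolic and CAT(0) spaces may be found in [6]. Constants $c,C\in(0,\infty)$ may change from line to line.

## 2. The case of equal dimensions

In this section we prove Theorem 2. The strategy is that of [11]: the closed sites allow one to separate the target by a set of codimension two, and the source has no such separator. In place of Lipschitz surfaces and Tucker's lemma, we use simplicial collapses and local homology.

Fix $r$. A *hole* is an $n$-simplex of $X$ such that all sites within distance $r$ of it are closed. Let $X^\circ$ be $X$ with the interiors of the holes removed. A subset of a metric space is *$D$-thin* if it is covered by open sets of diameter at most $D$, with no point of the space lying in more than $n-1$ of them. A *cutoff* for a set $A$ is a continuous $[0,1]$-valued function of bounded support that equals $1$ on $A$.

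**Proposition 5** (Thin separators). *Let $X$ be layered, and fix $r$ and $p<1$. There exists $D$ such that, a.s., every bounded subset of $X^\circ$ has a cutoff $\theta:X^\circ\to[0,1]$ for which $\theta^{-1}(\frac12)$ is $D$-thin.*

**Proposition 6** (No thin separators). *Let $Y$ be as in Theorem 2. For every $D$, some bounded subset of $Y$ has no cutoff $\theta:Y\to[0,1]$ for which $\theta^{-1}(\frac12)$ is $D$-thin.*

*Proof of Proposition 5.* Let $b$ be a large integer. In each $L_i$, take a maximal family of disjoint connected sets of size $b$. Every component of the remainder has fewer than $b$ vertices and is adjacent to a member of the family; attach it to one. This partitions the $n$-simplices into *blocks*, each connected in some $L_i$ and of size between $b$ and $(n+2)b^2$. We also regard a block as a closed subcomplex. Two blocks are neighbours if they meet, so each has at most $Cb^2$ neighbours.

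Call a block *bad* if it contains no hole. Any $m$ blocks contain at least $cmb$ top-dimensional simplices with disjoint $r$-neighbourhoods. They are therefore all bad with probability at most $e^{-cmb}$, where $c$ does not depend on $b$.

Consider sequences of $m$ distinct blocks that start at a given block and have consecutive terms within $2k+1$ steps. There are at most $(Cb^2)^{(2k+1)m}$ of these. We may thus fix $b$ so that a.s. no infinite such sequence consists of bad blocks.

Let $\beta^+$ be the union of the blocks within $k$ steps of a block $\beta$. It follows that a.s. every finite set of sites lies in a finite set $U$ such that
$$\text{for each bad }\beta,\text{ either all or none of the sites of }\beta^+\text{ lie in }U.\tag{2.1}$$

Let $X'$ be obtained from $X^\circ$ by removing the interiors of the $n$-simplices of bad blocks. We construct maps
$$\kappa_i:X'\cap X_i\to X'\cap X_{i-1}.$$
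In a block of $L_i$ that is not bad, list the simplices other than holes in order of their distance from the holes within the block. Each shares a face with a hole or an earlier simplex, and this face lies in no further $n$-simplex of $X_i$. So the face is free when the simplex is reached, and we may retract the simplex onto its other faces. Collapses in different blocks remove different cells and do not interfere. Together they define a continuous map $\kappa_i$, which either fixes a point or moves it within a block.

The composition $\kappa=\kappa_1\circ\dots\circ\kappa_k$ maps $X'$ to $X^{(n-1)}$. It moves points by at most a constant $D_0$, and it maps $\beta\cap X'$ into $\beta^+$ for every block $\beta$.

Given a bounded set $A\subset X^\circ$, choose $U$ satisfying (2.1) and containing all sites within distance $D_0+1$ of $A$. Let $\theta_0$ be the function, affine on simplices, that extends the indicator of $U$. Put $\theta=\theta_0\circ\kappa$ on $X'$. By (2.1), $\theta$ is identically $0$ or identically $1$ on $\beta\cap X'$ for each bad $\beta$. Extend it over $\beta$ by that constant. This gives a cutoff for $A$.

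The set $\theta_0^{-1}(\frac12)\cap X^{(n-1)}$ is a compact polyhedron of dimension at most $n-2$. It therefore has a cover of multiplicity at most $n-1$ by open subsets of $X^{(n-1)}$ of diameter at most $1$, on which $0<\theta_0<1$. Their preimages under $\kappa$ avoid the bad blocks, and so are open in $X^\circ$. These preimages show that $\theta^{-1}(\frac12)$ is $(2D_0+1)$-thin. ∎

*Proof of Proposition 6.* The locally finite simplicial $n$-cycles of $Y$ with coefficients in $\mathbb Q/\mathbb Z$ form the group $\operatorname{Hom}(H^n_c(Y;\mathbb Z),\mathbb Q/\mathbb Z)$, which is non-zero. Fix such a cycle $z\ne0$, and a point $x$ interior to a simplex with non-zero coefficient. All homology below has coefficients in $\mathbb Q/\mathbb Z$.

Suppose that $\theta$ is a cutoff for $B(x,R)$ and that $S=\theta^{-1}(\frac12)$ is $D$-thin. Take a finite cover witnessing this, all of whose members meet $S$. Let $N$ be their union and $K$ their nerve, so that $\dim K\le n-2$.

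Subdivide $Y$ until every simplex meeting $S$ lies in $N$. Let $z'$ be the part of $z$ carried by the $n$-simplices that meet $\{\theta\ge\frac12\}$. Then $z'$ is finite, $\partial z'$ is carried by a finite polyhedron $P\subset N$, and $d(x,N)\ge R-D$.

A partition of unity gives a map $N\to K$. Send each vertex of $K$ to a point of the corresponding set, and extend to a map $K\to Y$ by induction on skeleta, using uniform contractibility. The composition $P\to K\to Y$ is at bounded distance from the inclusion. By the same induction it is homotopic to the inclusion through a homotopy with bounded tracks. All these bounds depend only on $D$ and $Y$.

If $R$ is large, the homotopy and the image of $K$ avoid $x$. Since $H_{n-1}(K)=0$, the cycle $\partial z'$ then bounds in $Y\setminus\{x\}$. But $z'$ represents a non-zero class in $H_n(Y,Y\setminus\{x\})$, and this group injects into $H_{n-1}(Y\setminus\{x\})$ because $Y$ is contractible. This is a contradiction. ∎

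*Proof of Theorem 2.* Fix a configuration for which Proposition 5 holds for every integer $r$. Suppose that $f$ is a regular map from $Y$ to the open sites of $X$.

Since $X$ is uniformly contractible, $f$ has a continuous extension $\bar f:Y\to X$ that maps each simplex within some fixed distance $r$ of the images of its vertices. For this $r$ we have $\bar f(Y)\subset X^\circ$. Let $D$ be given by Proposition 5.

By regularity, $\bar f$ is proper, and the preimage of a set of diameter at most $D$ lies in a bounded number of simplices. The components of such a preimage therefore have diameter at most some $D'$.

Let $A\subset Y$ be the set given by Proposition 6 for $D'$, and let $\theta$ be the cutoff for $\bar f(A)$ given by Proposition 5. Then $\theta\circ\bar f$ is a cutoff for $A$. Pulling back the cover of $\theta^{-1}(\frac12)$ and taking components shows that $(\theta\circ\bar f)^{-1}(\frac12)$ is $D'$-thin, a contradiction. ∎

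## 3. The case of equal conformal dimensions

In this section we prove Theorem 3. Since $H$ has exponential growth, we may assume that $G$ is non-elementary.

Here is an outline. Consider a random path through open sites of $G$ whose position becomes exponentially unpredictable with time. To go around a large closed ball it must remain nearby for an exponentially long time, which is extremely unlikely. Hence the geodesic to its endpoint meets an abnormal pattern of closed balls, and the endpoint lies in a sparse exceptional set. On the other hand, if $\operatorname{Cdim}G\le Q$, a regular map from $H$ produces such a path whose endpoint law is dominated by a deterministic measure of slow growth. That measure cannot concentrate on the exceptional set.

Let $o$ be the identity of $G$ and write $|y|=d(o,y)$. An *$M$-walk* is a random sequence of sites $Y_0=o,Y_1,\dots,Y_n$, adapted to a filtration $(\mathcal F_j)$, such that for all $y$ and all relevant $i,j$,
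$$d(Y_j,Y_{j+1})\le M,\qquad P(Y_{j+i}=y\mid\mathcal F_j)\le Me^{-i/M}.$$
Here $P$ and $E$ refer to the walk. The percolation configuration is held fixed, and the law of the walk may depend on it arbitrarily.

Let $Z=\partial H$, with a visual metric of diameter less than $1$. For each $t=2^{-k}$, fix a maximal $t$-separated subset of $Z$, called the *$t$-net*. A *weight* is a non-negative function $w$ on the net. Its *mass* is $\sum_zw(z)$, and the *length* of a set $\gamma\subset Z$ is
$$\ell_w(\gamma)=\sum_{z:\,d(z,\gamma)<t}w(z)^{1/Q}.$$
A weight is *admissible* for a family of curves if it gives each of them length at least $1$. The *modulus* of the family is the least mass of an admissible weight.

The combinatorial $Q$-Loewner property [4, Section 2.2] states that $Z$ is arcwise connected, and that there are positive increasing functions $\phi,\psi$, with $\psi(0+)=0$, for which
$$\phi(u)\le\operatorname{Mod}(\text{curves joining }A\text{ to }A')\le\psi(u),\qquad u=\frac{\min(\operatorname{diam}A,\operatorname{diam}A')}{d(A,A')}.\tag{3.1}$$
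This is required at every scale $t$, for all disjoint continua $A,A'$ of diameter at least $t$. The space $Z$ is doubling, and (3.1) implies that it is linearly connected [4, Section 2.2].

Let $\lambda$ be a small negative power of $2$, and let $Z_j$ be the $\lambda^j$-net. Thus $Z_0$ is a single point. A *$C$-chain* is an adapted random sequence $z_j\in Z_j$, $0\le j\le n$, with
$$d(z_j,z_{j+1})\le2\lambda^j,\qquad P(z_{j+i}=z\mid\mathcal F_j)\le Ce^{-i/C}.$$
Fix disjoint non-degenerate continua $E_0,E_1\subset Z$. A *crossing* is a curve from $E_0$ to $E_1$.

The proof has two main ingredients.

**Proposition 7** (Exceptional endpoints). *Fix $M$ and $p<1$. There exist $c,C,n_0$, and a set $\mathcal A\subset G$ determined by the configuration, with the following properties.*

(a) *$\mathbb P_p(y\in\mathcal A)\le Ce^{-c|y|}$ for every $y$.*

(b) *In every configuration, every $M$-walk of length $n\ge n_0$ that visits only open sites satisfies $P(Y_n\in\mathcal A,\ |Y_n|\ge cn)\ge c$.*

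**Proposition 8** (Chains). *There exist $\lambda$ and $C$ such that the following hold for all large $n$.*

(a) *For every crossing $\gamma$, there is a $C$-chain with $d(z_n,\gamma)<\lambda^n$ surely.*

(b) *For every weight $w$ on $Z_n$ that is admissible for the crossings, there is a $C$-chain with $P(z_n=z)\le Cw(z)$ for all $z$.*

Proposition 8(b) is a form of Frostman's lemma in which the measure must also branch at every scale. It is essential that $C$ depends on neither $n$ nor $w$. The rate $c$ in Proposition 7 is extremely small, so we cannot afford a fixed loss at each scale.

We begin with walks. Choose $\Delta\ge2$ such that balls of radius $R$ in $G$ contain at most $\Delta^R$ sites. Choose an integer $\delta$ such that geodesic triangles are $\delta$-thin, and write $(x|y)_h$ for the Gromov product.

For a sufficiently small $a=a(G)>0$, the chain inequality underlying the construction of visual metrics [6, III.H.3] reads
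$$e^{-a(y_0|y_n)_h}\le C\sum_je^{-a(y_j|y_{j+1})_h}.$$
If the steps of $y_0,\dots,y_n$ are at most $M$, then $(y_j|y_{j+1})_h\ge d(y_j,h)-M$. Hence, whenever $h$ lies within $\delta$ of a geodesic from $y_0$ to $y_n$,
$$\sum_{j=0}^ne^{-a\,d(y_j,h)}\ge c_0,\tag{3.2}$$
where $c_0=c_0(M)>0$.

**Lemma 9.** *There exists $K=K(M)$ such that, for every $M$-walk, stopping time $\tau$ and $\mathcal F_\tau$-measurable site $x$,*
$$P\big((x|Y_n)_{Y_\tau}\le K\mid\mathcal F_\tau\big)\ge\tfrac12\qquad\text{on }\{\tau\le n\}.$$

*Proof.* Let $K$ be an integer. We may assume that $d(x,Y_\tau)>K$. Let $h$ be the site at distance $K$ from $Y_\tau$ on a geodesic to $x$. If $(x|Y_n)_{Y_\tau}>K$, then $h$ is within $\delta$ of a geodesic from $Y_\tau$ to $Y_n$, and (3.2) gives
$$\sum_{i=0}^{n-\tau}e^{-a\,d(Y_{\tau+i},h)}\ge c_0.$$
Terms with $i\le K/(2M)$ are at most $e^{-aK/2}$. With $v=1/(2M\log\Delta)$, the $i$th term has conditional expectation at most
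$$e^{-avi}+\Delta^{vi}Me^{-i/M}\le Ce^{-ci}.$$
The conditional expectation of the sum therefore tends to $0$ uniformly as $K\to\infty$. Apply Markov's inequality. ∎

*Proof of Proposition 7.* Let $r$ be a large integer. Let $R=\kappa r$, where $\kappa$ is a fixed positive integer with $e^{a\kappa/2}>\Delta$, and put $R'=R+K+\delta$. Call $h$ a *centre* if all sites of $B(h,r)$ are closed. This has probability
$$\varepsilon=(1-p)^{|B(o,r)|}\ge(1-p)^{\Delta^r},$$
and we may assume that $\varepsilon\le\frac12$.

For each $y$, fix a geodesic $[o,y]$. Let $\nu(y)$ be the number of centres on it, and $\nu'(y)$ the number within distance $R'$ of it. Define
$$\mathcal A=\big\{y:\ \nu(y)<\tfrac12\varepsilon|y|\ \text{ or }\ \nu'(y)>2\varepsilon\Delta^{R'}(|y|+1)\big\}.$$
The mean of $\nu(y)$ is $\varepsilon(|y|+1)$, and that of $\nu'(y)$ is at most $\varepsilon\Delta^{R'}(|y|+1)$. Each count depends on $O(|y|+1)$ sites, and each site has bounded influence on it. So (a) follows from the bounded differences inequality.

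Now fix a configuration and an $M$-walk through open sites. Say that the walk *lingers* at $(h,D)$ if it visits $B(h,D)$ at least $e^{aD/2}$ times. Conditioning at the first visit gives
$$P\big(\text{linger at }(h,D)\big)\le\eta_D\,P\big(\text{visit }B(h,D)\big),\qquad\eta_D=C\Delta^D\exp(-e^{aD/2}/M).$$

Take $r$ large enough that $\sum_{D\ge r}e^{-aD/2}<c_0$. If $h$ is a centre on $[o,Y_n]$, the walk avoids $B(h,r)$. By (3.2), it must then linger at $(h,D)$ for some integer $D\ge r$.

Let $V$ be the number of centres within distance $R$ of the walk. At most $(n+1)\Delta^D$ sites lie within distance $D$ of the walk. Separating the cases $D\le R$ and $D>R$, we obtain
$$E\nu(Y_n)\le EV\sum_{D\ge r}\eta_D+(n+1)\sum_{D>R}\Delta^D\eta_D.\tag{3.3}$$

Apply Lemma 9 with $x=o$ at the first visit to $B(h,R)$. Given that this visit occurs, $h$ lies within $R'$ of $[o,Y_n]$ with probability at least $\frac12$. Summing over centres $h$,
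$$EV\le2E\nu'(Y_n).\tag{3.4}$$

With $v$ as in the proof of Lemma 9, let $q=P(Y_n\in\mathcal A\text{ or }|Y_n|<vn)$. Suppose that $q\le\varepsilon$. Then
$$E\nu(Y_n)\ge\tfrac14\varepsilon vn,\qquad E\nu'(Y_n)\le3\varepsilon\Delta^{R'}(Mn+1).$$
Substituting in (3.3) and (3.4), and dividing by $\varepsilon n$, gives
$$\frac v4\le6(M+1)\Delta^{R'}\sum_{D\ge r}\eta_D+\frac2\varepsilon\sum_{D>R}\Delta^D\eta_D.$$
As $r\to\infty$, the first term tends to $0$ because $\eta_D$ decays doubly exponentially. The second tends to $0$ because $e^{aR/2}/\Delta^r\to\infty$.

We may therefore fix $r=r(M,p)$ so that the inequality fails. Then $q>\varepsilon$ for every configuration and every such walk. Since $P(|Y_n|<vn)\le Me^{-n/(2M)}$, part (b) follows. ∎

We turn to chains. There is a finite function $\psi_1$ on $[2,\infty)$, tending to $0$ at infinity, such that for $s\ge t$,
$$\operatorname{Mod}\big(\text{curves meeting }B(z,s)\text{ and }\{d(z,\cdot)\ge Ls\}\big)\le\psi_1(L).\tag{3.5}$$
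To see this, use doubling and linear connectedness to cover the ball, and the sphere of radius $Ls$, by boundedly many continua. Take their diameters to be small fixed fractions of $s$ and $Ls$ respectively, up to constants. Then apply (3.1) to each pair. This works when $s/t$ exceeds a constant. For smaller $s$ the modulus is bounded, since boundedly many net points lie near the ball, and enlarging $s$ gives the decay in $L$.

The next lemma is a combinatorial version of the annulus argument of Heinonen and Koskela [12].

**Lemma 10** (Rerouting). *There exist $\Lambda>14$ and $C_1$ with the following property. Let $s\ge t$, and let $A_0,A_1$ be continua, each meeting both $B(z,8s)$ and the complement of $B(z,\Lambda s)$. For every weight $w$ on the $t$-net, some curve $\beta$ joining $A_0$ to $A_1$ satisfies*
$$\ell_w(\beta)^Q\le C_1\sum_{x:\ 13s<d(z,x)<(\Lambda+1)s}w(x).$$

*Proof.* Put $\Lambda=L^2$ with $L$ large. Each $A_i$ contains a continuum in $\{Ls\le d(z,\cdot)\le2Ls\}$ of diameter at least $Ls$. If these two continua meet, take $\beta$ to be a common point and use doubling.

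Otherwise, the curves joining them have modulus at least $\phi(\frac14)$. Those that enter $B(z,14s)$ or leave $B(z,\Lambda s)$ have modulus at most $\psi_1(L/14)+\psi_1(L/2)$. This is less than $\frac12\phi(\frac14)$ for large $L$. By subadditivity, the remaining curves have modulus at least $\frac12\phi(\frac14)$. Their lengths involve only net points in the displayed annulus, and the claim follows from the definition of modulus. ∎

*Proof of Proposition 8.* Choose $\lambda\le1/(\Lambda+15)$. Choose $j_0$ such that $2\Lambda\lambda^{j_0}$ is less than each of $\operatorname{diam}E_0$, $\operatorname{diam}E_1$ and $d(E_0,E_1)$.

(a) Let $\xi_0=\dots=\xi_{j_0}$ be a point of $\gamma$. For $j>j_0$, toss a fair coin to decide whether $\xi_j$ equals $\xi_{j-1}$ or a chosen point of $\gamma$ at distance $10\lambda^j$ from it. Let $z_j$ be a nearest point of $Z_j$ to $\xi_j$.

Then $d(z_j,z_{j+1})\le2\lambda^j$, and $d(z_l,\xi_j)\le2\lambda^j$ for $l\ge j$. A prescribed value of $z_l$ is thus compatible with at most one outcome of each toss, given the earlier ones. Hence $P(z_{j+i}=z\mid\mathcal F_j)\le2^{j_0-i}$.

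(b) Throughout, *admissible* refers to the crossings. For $j=n,n-1,\dots,0$, we construct a family $(w_z:z\in Z_j)$ of weights on $Z_n$ such that
$$w_z\text{ is supported in }B(z,2\lambda^j),\qquad\sum_{z\in Z_j}w_z\text{ is admissible}.\tag{3.6}$$
Points of different nets are regarded as distinct, and $m(z)$ denotes the mass of $w_z$. For $j=n$, let $w_z$ be the restriction of $w$ to $\{z\}$.

Suppose that level $j>j_0$ has been constructed, and put $s=\lambda^j$. The *ring* of $z\in Z_j$ is
$$\mathcal R(z)=\{z'\in Z_j:\ 5s<d(z,z')\le(\Lambda+8)s\}.$$
Rings have at most $N$ elements, for a constant $N$. Let $T=\max\{1,C_1\psi_1(2)\}$. We pass to level $j-1$ in three steps.

*Trimming.* Put
$$m^*(z)=\min\Big\{m(z),\ T\sum_{z'\in\mathcal R(z)}m(z')\Big\},$$
and call $z$ *trimmed* if $m^*(z)<m(z)$. A trimmed point is strictly heavier than every member of its ring. Since the ring relation is symmetric, no member of its ring is trimmed. We claim that
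$$m^*(z)\le T\sum_{z'\in\mathcal R(z)}m^*(z')\qquad\text{for every }z.\tag{3.7}$$
This is clear if $\mathcal R(z)$ contains no trimmed point. If it contains a trimmed point $z'$, then $m^*(z')\ge Tm(z)$, and again (3.7) holds.

For untrimmed $z$, put $w_z^*=w_z$. For trimmed $z$, use (3.5) to choose a weight $w_z^*$ of mass $m^*(z)$, supported in $B(z,7s)$, such that
$$\ell_{w_z^*}(\gamma)^Q\ge\frac{m^*(z)}{\psi_1(2)}\ge C_1\sum_{z'\in\mathcal R(z)}m(z')\tag{3.8}$$
for every curve $\gamma$ that meets both $B(z,3s)$ and $\{d(z,\cdot)\ge6s\}$.

We check that these replacements, made one at a time, preserve admissibility. Let $u$ and $u'$ be the total weights just before and just after the replacement at $z$, and let $\gamma$ be a crossing. If $\gamma$ misses $B(z,3s)$, its length does not decrease.

Otherwise (3.8) applies to $\gamma$, by the choice of $j_0$. Let $\gamma_0$ be the part of $\gamma$ up to its first visit to $B(z,8s)$, and $\gamma_1$ the part from its last visit onwards. Take $\gamma_i$ to be empty if the corresponding endpoint is already in this ball. Apply Lemma 10 to the continua $E_i\cup\gamma_i$ and the weight $u$.

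Every summand of $u$ is supported within $7s$ of its index. So the annulus in Lemma 10 receives mass only from members of $\mathcal R(z)$, and these are untrimmed. By (3.8), the resulting curve $\beta$ satisfies $\ell_u(\beta)\le\ell_{w_z^*}(\gamma)$. Since $\gamma_0\cup\beta\cup\gamma_1$ contains a crossing,
$$1\le\ell_u(\gamma_0\cup\gamma_1)+\ell_{w_z^*}(\gamma)\le\ell_{u'}(\gamma).$$
For the last inequality, note that the first length uses only points outside $B(z,7s)$, where $u=u'$. The second uses only points inside that ball, where $w_z^*\le u'$.

*Pairing.* Suppose that $m^*(z)>0$. By (3.7), there exists $z^+\in\mathcal R(z)$ with $m^*(z^+)\ge m^*(z)/(TN)$. Let $z$ borrow from $z^+$ a multiple of $w^*_{z^+}$ of mass $m^*(z)/(2TN^2)$. Make all these transfers simultaneously.

Each point lends to at most $N$ others, and so keeps at least half of its own weight. The weight $g_z$ now held by $z$ is a multiple of $w_z^*$ plus a multiple of $w_{z^+}^*$. Each of these two parts carries at least a fraction
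$$\vartheta=(1+2TN^2)^{-1}$$
of the mass of $g_z$. Put $g_z=0$ if $m^*(z)=0$.

*Merging.* Give each $z\in Z_j$ a parent in $Z_{j-1}$ within distance $\lambda^{j-1}$. For $x\in Z_{j-1}$, let $w_x$ be the sum of $g_z$ over the children $z$ of $x$. Pairing and merging do not change the total weight. Also, $w_x$ is supported within distance $\lambda^{j-1}+(\Lambda+15)s\le2\lambda^{j-1}$ of $x$. Thus (3.6) holds at level $j-1$.

For $j\le j_0$ we only merge, taking $g_z=w_z^*=w_z$ and $m^*=m$.

At every level we now have
$$w_x=\sum_z\alpha(x,z)w_z^*,$$
where the sum is over those $z$ with $m^*(z)>0$. The coefficients are non-negative, satisfy $\sum_x\alpha(x,z)=1$, and vanish unless $d(x,z)\le2\lambda^{j-1}$.

Let $(z_j)$ be the Markov chain that moves from $x$ to $z$ with probability $\alpha(x,z)m^*(z)/m(x)$. Since $m^*\le m$, induction gives
$$P(z_j=z)\le m(z)/m(z_0).$$
By (3.6) and (3.1), $m(z_0)$ is bounded below independently of $n$ and $w$. Hence $P(z_n=z)\le Cw(z)$.

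Finally, $d(z_j,z_l)<\frac52\lambda^j$ for $l\ge j$. To reach a prescribed $z_l$, the chain must therefore choose $z_j$ in a prescribed set of diameter at most $5\lambda^j$. Such a set cannot contain both members of a pair $z,z^+$. For $j>j_0$, each transition law is a mixture of laws on these pairs, each giving both members probability at least $\vartheta$. So the required choice has conditional probability at most $1-\vartheta$. Consequently
$$P(z_{j+i}=z\mid\mathcal F_j)\le(1-\vartheta)^{i-j_0}.\qquad∎$$

It remains to bring in the conformal dimension of $G$. A set is *$M$-connected* if any two of its points are joined within it by steps of length at most $M$.

**Lemma 11.** *Suppose that $\operatorname{Cdim}G\le Q$. Given $M,K,c>0$, there exists $\rho:G\to[0,\infty)$ such that:*

(a) *$\sum_y\rho(y)^Qe^{-c|y|}<\infty$;*

(b) *$\sum_{y\in S}\rho(y)\ge1$ for every finite $M$-connected set $S$ containing sites $y,y'$ with $(y|y')_o\le K$.*

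*Proof.* Give $\partial G$ a visual metric with parameter $a$. Every site $y$ is within bounded distance of a geodesic ray from $o$. Let $B_y$ be the ball of radius $Ce^{-a|y|}$ about the endpoint of such a ray. Take $C$ large enough that $B_y$ meets $B_{y'}$ whenever $d(y,y')\le M$. The balls with a given value of $|y|$ have bounded overlap.

Choose $Q'>Q$ with $\Delta^{1-Q/Q'}<e^c$. There is a quasisymmetrically equivalent metric $d'$ on $\partial G$ that is Ahlfors regular of dimension at most $Q'$. Let $\rho(y)$ be the $d'$-diameter of $B_y$.

By quasisymmetry, $B_y$ contains a $d'$-ball of radius comparable to $\rho(y)$. Regularity and bounded overlap give $\sum_{|y|=k}\rho(y)^{Q'}\le C$. By Hölder's inequality,
$$\sum_{|y|=k}\rho(y)^Q\le C\Delta^{k(1-Q/Q')},$$
which proves (a).

For $S$ as in (b), the set $\bigcup_{y\in S}B_y$ has $d'$-diameter at most $\sum_{y\in S}\rho(y)$. Its visual diameter is bounded below in terms of $K$. Indeed, if $|y|$ and $|y'|$ are both large, the centres of $B_y$ and $B_{y'}$ are a definite distance apart. Otherwise one of these balls has a definite radius, and $\partial G$ is uniformly perfect. By compactness the $d'$-diameter is bounded below as well. Multiplying $\rho$ by a constant gives (b). ∎

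*Proof of Theorem 3.* Suppose that $H\prec G$ and $\operatorname{Cdim}G\le Q$. By translation invariance and countable additivity, there exist $p<1$ and fixed regularity constants with the following property. With positive probability, some map $f:H\to W_p(G)$ has these constants and sends the identity to $o$.

Let $a_H$ be the parameter of the visual metric on $Z$. For $z\in Z_j$, let $\pi_j(z)$ be the site at distance $\lfloor j\log(1/\lambda)/a_H\rfloor$ along a geodesic ray from the identity of $H$ to $z$. The maps $\pi_j$ have uniformly bounded fibres. Points of $Z_j\cup Z_{j+1}$ within distance $2\lambda^j$ have images at bounded distance.

There is therefore a deterministic $M$ such that $Y_j=f(\pi_j(z_j))$ is an $M$-walk for every chain provided by Proposition 8. We may also assume that $f\circ\pi_n$ sends points within distance $2\lambda^n$ to sites within distance $M$.

Take $\mathcal A$ and $c$ from Proposition 7, $K$ from Lemma 9, and then $\rho$ from Lemma 11. Since $\rho$ is deterministic, the sum $\sum_{y\in\mathcal A}\rho(y)^Q$ has finite mean. Fix a configuration in which this sum is finite and $f$ exists.

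For large $n$, define a weight on $Z_n$ by
$$w(z)=\rho\big(f(\pi_n(z))\big)^Q.$$
We claim that it is admissible. Let $\gamma$ be a crossing, and let $S$ be the image under $f\circ\pi_n$ of $\{z\in Z_n:d(z,\gamma)<\lambda^n\}$. Then $S$ is $M$-connected. By Proposition 8(a), some $M$-walk surely ends in $S$. Lemma 9, with $\tau=0$ and any $x\in S$, shows that $S$ contains sites whose Gromov product at $o$ is at most $K$. Hence $\ell_w(\gamma)\ge\sum_{y\in S}\rho(y)\ge1$.

Proposition 8(b) now gives an $M$-walk through open sites with $P(Y_n=y)\le C\rho(y)^Q$, where $C$ does not depend on $n$. By Proposition 7(b),
$$c\le C\sum_{y\in\mathcal A,\ |y|\ge cn}\rho(y)^Q.$$
The right side tends to $0$ as $n\to\infty$, a contradiction. ∎

## 4. Groups and quasi-isometry

*Proof of Theorem 1.* Part (d) follows from Theorem 3, since the inclusion of a finitely generated subgroup is regular.

For the other parts, we apply Theorem 2 with $X=Y$ the universal cover of a finite aspherical $n$-complex. Such a cover is uniformly contractible. It satisfies $H^n_c(X;\mathbb Z)\neq0$ when the group has cohomological dimension $n$ [7, Chapter VIII].

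(a) Triangulate the manifold. Its universal cover is a connected non-compact manifold, so it is layered and has $H^n_c=\mathbb Z$.

(b) Let $X^1$ and $X^2$ be the universal covers belonging to the two factors. Triangulate $X^1\times X^2$ equivariantly, so that products of simplices are subcomplexes. Each top-dimensional simplex lies in a non-compact manifold $\sigma\times X^2$, where $\sigma$ is a top-dimensional simplex of $X^1$. Interior codimension-one faces of this manifold lie in exactly two top-dimensional simplices of the product. So the product is layered. Its top compactly supported cohomology is non-zero by the Künneth formula.

(c) Build an aspherical 2-complex by the usual graph-of-spaces construction. Add an edge for each splitting over the trivial group. Add a triangulated annulus, attached along edge loops, for each splitting over $\mathbb Z$. Let the $i$th layer consist of the lifts of the $i$th annulus. These lifts are infinite strips, whose interior edges lie in no triangles of earlier layers. So the universal cover is layered. The group is not free, and hence has cohomological dimension $2$ by Stallings' theorem [16].

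For the last assertion of (c) we use [9, Corollary 1.2]. It states that a hyperbolic group of conformal dimension $1$ without 2-torsion has a finite hierarchy over elementary subgroups, ending in elementary or virtually Fuchsian groups. In the torsion-free case the edge groups are trivial or infinite cyclic. The terminal groups are free groups or closed surface groups, and the latter split over $\mathbb Z$ into free groups. The group itself is not free, since free groups have conformal dimension $0$. ∎

*Proof of Theorem 4(a).* Write each element of $G$ as a reduced word in the free subgroup, followed by a coset representative. This gives a bi-Lipschitz injection of $G$ into a rooted $N$-ary tree, for some $N$. Conversely, positive words in two free generators form a bi-Lipschitz rooted binary tree in $G$.

In this binary tree, regard the descendants $k$ generations below a site as its children. Choose $k$ so that a binomial variable with parameters $2^k$ and $p/2$ is at least $N$ with probability at least $\frac12$. By induction on depth, the root is open and has a full $N$-ary tree of open descendants with probability at least $p/2$. Thus the required injection exists with positive probability, and a.s. by ergodicity. ∎

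For the higher-rank case of part (b), we use the following result. In its statement, we have used that the asymptotic rank of a proper cocompact CAT(0) space is the largest dimension of a flat [13].

**Theorem 12** (Slim simplices [14, Theorem 1.1]). *Let $X$ be a proper cocompact CAT(0) space whose largest flats have dimension $n\ge1$. Map the boundary of a Euclidean $(n+1)$-simplex to $X$ so that the restriction to each facet is a quasi-isometric embedding. Then the image of each facet lies within distance $D$ of the image of the other facets, where $D$ depends only on $X$ and the quasi-isometry constants.*

*Proof of Theorem 4(b).* Virtually cyclic groups are covered by Theorem 1(a). For any other $G$, suppose that the conclusion fails. Then we can fix quasi-isometry constants such that the following event $\mathcal E$ has positive probability: some embedding $f:G\to W_p(G)$ has these constants and fixes $o$.

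*Hyperbolic groups.* We will compose independent embeddings until the image is too sparse to have a continuum in its limit set.

On $\mathcal E$, let $f$ be the lexicographically first such embedding. Its fibres have size at most a constant $m$. By the Morse lemma, if $y\in f(G)$, then every site of $[o,y]$ is within a fixed distance of an open site. Therefore
$$\mathbb P_p\big(\mathcal E,\ y\in f(G)\big)\le e^{-c|y|}.\tag{4.1}$$

With $a$ and $\Delta$ as in Section 3, choose $b>0$ with $\Delta^b<e^a$. Then choose $k$ with $kcb>\log\Delta$. Take $k$ independent configurations, and work on the event that all of them lie in $\mathcal E$. Let $f_1,\dots,f_k$ be their embeddings. For $x\in G$, put $x_0=x$ and $x_j=f_j(x_{j-1})$. Let $N_R$ be the number of $x$ with $|x_k|\le R$.

Since $G$ is not virtually free, $\partial G$ contains a non-degenerate continuum. So does the limit set of the quasi-isometric embedding $F=f_k\circ\dots\circ f_1$. This limit set therefore contains at least $c_Fe^{aR}$ points at mutual distances at least $Ce^{-aR}$, where $c_F>0$. For suitable $C$, rays from $o$ to these points pass through distinct sites at distance $R$. These sites are within bounded distance of $F(G)$. Hence
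$$\liminf_{R\to\infty}e^{-aR}N_R>0.\tag{4.2}$$

At most $km^k\Delta^{bR}$ sites $x$ have $|x_j|\le bR$ for some $1\le j\le k$. To count the others, choose $x_k$ and reveal the configurations in the order $k,k-1,\dots,1$. By independence and (4.1), each candidate $x_j$ has a preimage under $f_j$ with conditional probability at most $e^{-cbR}$. It never has more than $m$ preimages.

The expected contribution of these sites to $N_R$ is thus at most $\Delta^R(me^{-cbR})^k$, which is summable in $R$. By the Borel–Cantelli lemma, $N_R\le km^k\Delta^{bR}$ for all large $R$. This contradicts (4.2).

*Non-hyperbolic CAT(0) groups.* Let $G$ act on $X$. By the flat plane theorem [6, III.H.1.5], the largest flats of $X$ have dimension $n\ge2$. One such flat gives a quasi-isometric embedding $\iota:\mathbb R^n\to G$. We may take $\iota$ constant on half-open unit cubes, with $\iota(0)=o$.

Let $W$ be the dilation by $R$ of a fixed $n$-simplex with a vertex at $0$. The set $\iota(\partial W)$ contains $o$, has $O(R^{n-1})$ sites, and is $C$-connected. So the embeddings $G\to G$ that fix $o$ and have the given constants have at most $\exp(CR^{n-1})$ different restrictions to it. Choose, deterministically, one embedding $g$ for each restriction.

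On $\mathcal E$, the map $f$ agrees on $\iota(\partial W)$ with one of these maps $g$. Form an $(n+1)$-simplex with base $W$ and apex at height $R$ above the barycentre. Map its base by $g\circ\iota$. Map its other facets by vertical projection followed by $f\circ\iota$. All facets are quasi-isometrically embedded, with constants independent of $R$.

By Theorem 12, transferred to $G$ by the orbit map, every site of $g(\iota(W))$ is within a fixed distance of an open site. The set $g(\iota(W))$ is deterministic and has at least $cR^n$ sites. For each $g$, the event just described therefore has probability at most $\exp(-c'R^n)$. Hence
$$\mathbb P_p(\mathcal E)\le\exp(CR^{n-1}-c'R^n).$$
Letting $R\to\infty$ gives a contradiction. ∎

## 5. Open questions

**5.1.** Does Theorem 4(b) hold for Lipschitz injections? A first higher-rank case is the product of two 3-regular trees.

**5.2.** Is there a finitely generated group $G$ of finite asymptotic dimension, not virtually free, with $G\prec G$? Neither of our methods applies to the lamplighter group $(\mathbb Z/2\mathbb Z)\wr\mathbb Z$.

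**5.3.** In Theorem 3, fix $H$, the degree and hyperbolicity constant of $G$, and the Lipschitz constant of an injection. How small can $\operatorname{Cdim}G-Q$ be as $p\uparrow1$?
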